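# A short proof of the polyhedral description of affine torus actions of complexity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langlois proved that, over any field, normal affine varieties with an effective split torus action of complexity one correspond to proper polyhedral divisors on regular curves. We deduce this theorem from two short lemmas about the inequality $\operatorname{ord}_z f+\langle m,v\rangle\ge 0$. The proof treats affine and projective curves together. It uses only textbook facts on normalization, function fields and linear inequalities.

## 1. The theorem

Let $k$ be any field. As in [L15], a *variety* is an integral separated $k$-scheme of finite type such that $k$ is algebraically closed in its function field. It need not be geometrically reduced. Let $\mathbb T$ be a split torus with character lattice $M$ and dual lattice $N$.

An *affine $\mathbb T$-variety* is a normal variety $X=\operatorname{Spec}A$ with an $M$-grading of $A$ whose weights generate $M$. The field $K=k(X)^{\mathbb T}$ consists of the quotients of homogeneous elements of equal degree. *Complexity one* means that $K/k$ has transcendence degree one.

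A *multiplicative system* is a homomorphism $m\mapsto\chi^m$ from $M$ to $k(X)^*$ with $\chi^m$ homogeneous of degree $m$. One exists because $M$ is free. It identifies $A$ with a graded subalgebra of $K[M]=\bigoplus_m K\chi^m$, and $k(X)$ with $K(M):=\operatorname{Frac}K[M]$.

Accordingly, fix a function field $K/k$ in one variable, with $k$ algebraically closed in $K$. Let $Y$ be its regular projective curve. The regular curves with function field $K$ are the nonempty open subsets $C\subseteq Y$, and $C$ is affine exactly when $C\ne Y$. Points are closed points, and $\deg z=[\kappa(z):k]$.

Let $\sigma\subseteq N_{\mathbb Q}$ be a strongly convex polyhedral cone. A *$\sigma$-polyhedron* is the Minkowski sum of $\sigma$ and a nonempty polytope. A *$\sigma$-polyhedral divisor* on $C$ is a formal sum $\mathfrak D=\sum_{z\in C}\Delta_z\cdot z$ of $\sigma$-polyhedra, almost all equal to $\sigma$. Put

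$$\mathfrak D(m)=\sum_{z\in C}\min\langle m,\Delta_z\rangle\cdot z\quad(m\in\sigma^\vee),\qquad 
A[C,\mathfrak D]=\bigoplus_{m\in\sigma^\vee\cap M}H^0\bigl(C,\mathcal O_C(\lfloor\mathfrak D(m)\rfloor)\bigr)\chi^m .$$

The polyhedron $\deg\mathfrak D=\sum_z(\deg z)\Delta_z$ satisfies $\deg\mathfrak D(m)=\min\langle m,\deg\mathfrak D\rangle$. One calls $\mathfrak D$ *proper* if $C$ is affine, or if $C=Y$ and both of the following hold:

- $\deg\mathfrak D\subsetneq\sigma$;
- whenever $\deg\mathfrak D(m)=0$, the vector $m$ is on the boundary of $\sigma^\vee$ and a positive multiple of $\mathfrak D(m)$ is principal.

**Theorem** (Langlois [L15, Theorems 0.2 and 4.3]).

**(i)** *Let $\mathfrak D$ be a proper $\sigma$-polyhedral divisor on $C$. Then $A[C,\mathfrak D]$ is normal and finitely generated, with fraction field $K(M)$ and weight cone $\sigma^\vee$. Hence its spectrum is an affine $\mathbb T$-variety of complexity one.*

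**(ii)** *Let $A\subseteq K[M]$ be a normal, finitely generated, graded $k$-subalgebra with fraction field $K(M)$. Then $A=A[C,\mathfrak D]$ for exactly one triple $(C,\sigma,\mathfrak D)$ with $C\subseteq Y$ open and $\mathfrak D$ proper. The curve $C$ is the unique one with $k(C)=K$ and $k[C]=A_0$.*

Theorem 4.3 of [L15] also expresses $\mathfrak D(m)$ through the divisor of $\chi^m$. We prove that formula in §4. In §5 we recover the variant over Dedekind domains [L15, Theorem 2.5].

## 2. Earlier proofs, and what is new

The rank-one case is due to Dolgachev, Pinkham and Demazure; see [D] and [FZ]. A toroidal description in complexity one goes back to [KKMS]. For tori of any rank I know of three approaches to the theorem.

1. Timashev [T97, T08] classifies actions of complexity one over an algebraically closed field, using the Luna–Vust theory of invariant valuations [LV].

2. Altmann and Hausen [AH] treat any complexity over an algebraically closed field of characteristic zero, using the chamber structure of the GIT quotients of $X$. Gillard [G] extends their theorem to all fields of characteristic zero. Martínez-Núñez [MN] adapts their arguments to geometrically integral varieties over any field.

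3. Langlois [L15] proves the theorem as stated, treating $A_0=k$ and $A_0\ne k$ separately. In each case he restricts $A$ to every ray of the weight cone and applies a rank-one theorem, either Demazure's or its analogue over a Dedekind domain. He then assembles the rays through a Hilbert-basis identity, proved using Hochster's theorem. For finite generation he takes a regular subdivision of $\sigma^\vee$ and gives a separate argument in each case.

**What is new is the proof.** Langlois has an explicit formula for the normalization of an algebra given by homogeneous generators ([L13, Theorem 2.4] and [L15, Theorems 2.5(iii) and 3.5(iii)]). We prove this formula first and directly (Lemma 1). We then show that every proper polyhedral divisor arises from it (Lemma 2). Existence, uniqueness and finite generation all follow from these two lemmas.

The argument needs no rank-one theorem, Hilbert bases, subdivisions, GIT, Luna–Vust theory or extension of the ground field. The curve $C$ comes out of the same formula as the polyhedra.

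Several ideas are borrowed:

- Reading points of the polyhedra as valuations is the viewpoint of [LV, T08].
- Normality of $A[C,\mathfrak D]$ is proved as in [D, L15].
- Normalizing a subalgebra generated by sections to get finite generation occurs, cone by cone, in [L15].
- Empty polyhedra are used as coefficients in [AHS].

## 3. Proof of the theorem

### Standard facts

**(N) Normalization** [E, §11.2 and Corollary 13.13]. The normalization of a finitely generated domain over a field is finitely generated. Being normal and noetherian, it is an intersection of discrete valuation rings of its fraction field.

**(R) Function fields** [St, Chapter 1]. The curve $Y$ has infinitely many points. The nontrivial discrete valuations of $K/k$ are the positive multiples of the $\operatorname{ord}_z$. Principal divisors have degree zero, and functions without poles are constant.

For an integral divisor $G=\sum G_z\cdot z$ on $Y$, the space $H^0(G)=H^0(Y,\mathcal O_Y(G))$ is finite-dimensional. Call $G$ *free* if for each $z$ some $f\in H^0(G)$ has $\operatorname{ord}_zf=-G_z$. Such an $f$ can then be found in any basis of $H^0(G)$. Principal divisors are free. By Riemann–Roch, so are divisors of degree at least $2g$, where $g$ is the genus. (Indeed $h^0(G)>g$, while $h^0(G-z)$ equals $h^0(G)-\deg z$ if $G-z$ is nonspecial and is at most $g$ otherwise.)

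**(P) Linear inequalities** [Sc, Chapters 7–8]. A nonempty set defined by finitely many inequalities $\langle m_i,v\rangle\ge a_i$ is the sum of a polytope and the cone $\sigma=\{v:\langle m_i,v\rangle\ge0\text{ for all }i\}$. The $m_i$ generate $\sigma^\vee$. Conversely, every $\sigma$-polyhedron is defined by finitely many such inequalities with $m_i\in\sigma^\vee\cap M$.

### The basic inequality

From now on, homogeneous elements are nonzero. For $z\in Y$, $v\in N_{\mathbb Q}$ and a homogeneous element $f\chi^m\in K[M]$, put

$$w_{z,v}(f\chi^m)=\operatorname{ord}_zf+\langle m,v\rangle .$$

Given a polyhedral divisor $\mathfrak D$ on $C$, set $\Delta_z=\varnothing$ for $z\notin C$. For homogeneous $h$, the definition of $A[C,\mathfrak D]$ reads

$$h\in A[C,\mathfrak D]\iff w_{z,v}(h)\ge0\ \text{ for all }z\in Y,\ v\in\Delta_z. \tag{1}$$

The right side forces the degree $m$ of $h$ to lie in $\sigma^\vee$, because it bounds $\langle m,\cdot\rangle$ from below on a $\sigma$-polyhedron.

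In the other direction, for any set $F$ of homogeneous elements put

$$\Delta_z(F)=\{v\in N_{\mathbb Q}: w_{z,v}(h)\ge0\ \text{ for all }h\in F\}.$$

**Lemma 1.** *Let $F$ be a finite set of homogeneous elements with $\operatorname{Frac}k[F]=K(M)$. Let $\sigma$ be the dual of the cone generated by their degrees. Then $C=\{z:\Delta_z(F)\neq\varnothing\}$ is open and nonempty, $\mathfrak D=\sum_{z\in C}\Delta_z(F)\cdot z$ is a $\sigma$-polyhedral divisor, and $A[C,\mathfrak D]$ is the normalization of $k[F]$.*

*Proof.* The degrees generate $M$, so $\sigma$ is strongly convex. Outside the finitely many zeros and poles of the functions $f$ with $f\chi^m\in F$, we have $\Delta_z(F)=\sigma$. Together with (P), this gives the assertions about $C$ and $\mathfrak D$. Write $A=A[C,\mathfrak D]$, and let $B$ be the normalization of $k[F]$.

Extend $w_{z,v}$ to $K[M]$ by taking the minimum over homogeneous components. By Gauss's lemma this defines a valuation of $K(M)$. By (1), $A$ is the intersection of the normal ring $K[M]$ with valuation rings, so it is integrally closed in $K(M)$. It contains $k[F]$, hence $B\subseteq A$.

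For the reverse inclusion, let $w:K(M)^*\to\mathbb Z$ be a valuation that is nonnegative on $B$. By (N), it suffices to show that $w$ is nonnegative on the homogeneous elements of $A$. Now $w$ is trivial on $k$, and $m\mapsto w(\chi^m)$ is linear. So there are $z\in Y$, $c\ge0$ and $n\in N$ with

$$w(f\chi^m)=c\operatorname{ord}_zf+\langle m,n\rangle\qquad\text{for all }f\in K^*,\ m\in M.$$

If $c>0$, then $w\ge0$ on $F$ says that $n/c\in\Delta_z(F)$, and we conclude by (1). If $c=0$, it says that $n\in\sigma$, and we conclude because the weights of $A$ lie in $\sigma^\vee$. ∎

**Lemma 2.** *Let $\mathfrak D=\sum\Delta_z\cdot z$ be a proper $\sigma$-polyhedral divisor on $C$. Then $A=A[C,\mathfrak D]$ contains a finite set $F$ of homogeneous elements such that $\Delta_z(F)=\Delta_z$ for all $z\in Y$ and $\operatorname{Frac}k[F]=K(M)$.*

*Proof.* Let $S$ be the sum of the points of $Y\setminus C$. For $m\in\sigma^\vee$ and $d\geq1$, consider the divisor

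$$G_d(m)=d\,\mathfrak D(m)+d^2S$$

on $Y$. By properness its degree tends to infinity with $d$, unless $C=Y$ and $\deg\mathfrak D(m)=0$. In that case $m$ is on the boundary of $\sigma^\vee$, and $G_d(m)$ is principal for sufficiently divisible $d$. Either way, (R) shows that $G_d(m)$ is integral and free for $d$ sufficiently large and divisible.

*The polyhedra.* There are only finitely many distinct $\Delta_z$. By (P), there is a finite set $E\subseteq\sigma^\vee\cap M$ containing $0$ such that

$$\Delta_z=\{v:\langle e,v\rangle\ge\mathfrak D(e)_z\text{ for all }e\in E\}\qquad\text{for all }z\in C.$$

Fix $d$ such that $G_d(e)$ is integral and free for every $e\in E$. Let $F\subseteq A$ consist of the elements $f\chi^{de}$, where $e\in E$ and $f$ runs through a basis of $H^0(G_d(e))$.

For each $z$ and $e$, one of these $f$ has $\operatorname{ord}_zf=-G_d(e)_z$. If $z\in C$, it imposes the inequality $\langle e,v\rangle\ge\mathfrak D(e)_z$ on $\Delta_z(F)$. If $z\notin C$ and $e=0$, it imposes the impossible inequality $-d^2\ge0$. Thus $\Delta_z(F)\subseteq\Delta_z$ for all $z\in Y$.

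By (1), the opposite inclusion holds for every set of homogeneous elements of $A$. So equality holds, and it persists if we enlarge $F$ inside $A$.

*The fraction field.* The field $K(M)$ is generated over $k$ by finitely many homogeneous elements. It therefore suffices to write each homogeneous $h=f\chi^u$ as a quotient of two homogeneous elements of $A$, and to add finitely many such elements to $F$.

Choose a lattice point $m$ in the interior of $\sigma^\vee$ with $m+u\in\sigma^\vee$. Choose an integral divisor $H$ with

$$H\le\mathfrak D(m)\qquad\text{and}\qquad H\le\operatorname{div}f+\mathfrak D(m+u).$$

Since $\deg G_d(m)\to\infty$, for suitable $d$ there is a nonzero $b\in H^0(G_d(m)+H)$. Then $a=b\chi^{(d+1)m}$ lies in $A$. So does $ah$, because $\mathfrak D((d+1)m+u)\ge d\,\mathfrak D(m)+\mathfrak D(m+u)$. Thus $h=ah/a$. ∎

### Proof of (i)

Take $F$ as in Lemma 2. By Lemma 1, $A[C,\mathfrak D]$ is the normalization of $k[F]$, and the degrees of the elements of $F$ generate $\sigma^\vee$. By (N), the algebra is finitely generated. Its fraction field is $K(M)$, so its weights generate $M$ and its field of invariants is $K$. Since $K(M)/K$ is purely transcendental, $k$ is algebraically closed in $K(M)$. ∎

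### Proof of (ii)

*Existence.* Apply Lemma 1 to a finite set $F$ of homogeneous generators of $A$. As $A$ is normal, $A=A[C,\mathfrak D]$.

*Properness.* We may assume $C=Y$. Let $m\in\sigma^\vee$. Some product of elements of $F$ has the form $f\chi^{dm}$ with $d\ge1$, and then $\operatorname{div}f+d\,\mathfrak D(m)\ge0$. Hence $\deg\mathfrak D(m)\ge0$, and in case of equality $d\,\mathfrak D(m)=-\operatorname{div}f$ is principal. As $m$ was arbitrary, $\deg\mathfrak D\subseteq\sigma$.

Suppose $0\in\deg\mathfrak D$. Then every $\mathfrak D(m)$ has degree zero, so every homogeneous $f\chi^m\in A$ has $\operatorname{div}f=-\mathfrak D(m)$. All quotients of homogeneous elements of $A$ of equal degree are then constant. This gives $K=k$, a contradiction.

Thus $\deg\mathfrak D\subseteq\sigma\setminus\{0\}$. In particular $\deg\mathfrak D\neq\sigma$, and $\deg\mathfrak D(m)>0$ for $m$ in the interior of $\sigma^\vee$.

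*Uniqueness.* Let $A^{\mathrm h}$ be the set of all homogeneous elements of $A$. Suppose $A=A[C,\mathfrak D]$ for any proper $\mathfrak D$, and take $F$ from Lemma 2. By (1),

$$\Delta_z\subseteq\Delta_z(A^{\mathrm h})\subseteq\Delta_z(F)=\Delta_z\qquad\text{for all }z\in Y.$$

So $A$ determines every $\Delta_z$, and hence $C$, $\sigma$ and $\mathfrak D$.

Finally, $A_0=k[C]$ by definition. This ring determines $C$: large multiples of $S$ are free, so $Y\setminus C$ is exactly the set of poles of elements of $k[C]$. ∎

## 4. The formula for $\mathfrak D(m)$

We now prove the remaining assertion of [L15, Theorem 4.3]. There it is quoted from Demazure [D]. We give the standard local computation instead.

Let $A=A[C,\mathfrak D]$ with $\mathfrak D$ proper. Let $m$ be a primitive lattice vector in the interior of $\sigma^\vee$, and put $t=\chi^m$. Let $R=\bigoplus_{r\ge0}R_r$, where $R_r$ is the component of $A$ of degree $rm$, and let $V=\operatorname{Spec}R\setminus\mathbb V(R_{>0})$. For a prime divisor $Z$ in the support of $\operatorname{div}_V(t)$, with ideal $I_Z\subseteq R$, put

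$$p_Z=\operatorname{ord}_Zt,\qquad q_Z=\gcd\{r>0:(R/I_Z)_r\ne0\}.$$

**Proposition 3.** *The quotient of $V$ by $\mathbb G_m$ is a morphism $\pi:V\to C$, and*

$$\mathfrak D(m)=\sum_Z\frac{p_Z}{q_Z}\,\pi(Z).$$

*Proof.* Put $D=\mathfrak D(m)$ and $\mathcal R=\bigoplus_{j\in\mathbb Z}\mathcal O_C(\lfloor jD\rfloor)t^j$. For a homogeneous $s=ft^r\in R$ with $r>0$, let $C_s$ be the complement in $C$ of the support of the effective divisor $\operatorname{div}_Cf+rD$.

Each $C_s$ is affine, because $\deg D>0$ when $C=Y$. The $C_s$ cover $C$, because some $G_d(m)$ is free. Multiplying by powers of $s$ shows that $\mathcal R(C_s)=R[1/s]$. Since $C_{ss'}=C_s\cap C_{s'}$, these equalities glue to $V=\operatorname{Spec}_C\mathcal R$. The structure morphism $\pi$ is the quotient map, as $\mathcal R_0=\mathcal O_C$.

The function $t$ is a unit on the generic fibre $\operatorname{Spec}K[t^{\pm1}]$, so only closed fibres contribute to its divisor. Fix $z\in C$ with uniformizer $u$, and write $D_z=p/q$ in lowest terms with $q>0$. The stalk $\mathcal R_z$ is spanned by the homogeneous elements $ft^j$ with

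$$\nu(ft^j):=q\operatorname{ord}_zf+pj\ge0,$$

and those with $\nu=0$ are units. Choose a homogeneous $x$ with $\nu(x)=1$. Then $u/x^q$ and $t/x^p$ are units, and

$$\mathcal R_z/(x)=\kappa(z)[y^{\pm1}],\qquad y=u^{-p}t^q .$$

So the reduced fibre over $z$ is a single prime divisor $Z$, with local equation $x$, and $\operatorname{ord}_Zt=p$. The displayed ring equals $(R/I_Z)[1/s]$ for any $s$ with $z\in C_s$. Hence the degrees occurring in $R/I_Z$ generate $q\mathbb Z$. The coefficient of $z$ on the right side of the formula is therefore $p/q=D_z$. ∎

## 5. Complement: Dedekind domains

This section is not needed for the theorem. It recovers [L15, Theorem 2.5], which Langlois obtains along the way. Let $O$ be a Dedekind domain with fraction field $K$, and let $C=\operatorname{Spec}O$. Define polyhedral divisors, $A[C,\mathfrak D]$ and $\Delta_z(F)$ as before.

**Proposition 4.**

(a) *Let $F$ be a finite set of homogeneous elements such that $O[F]$ has degree-zero part $O$ and fraction field $K(M)$. Then $\mathfrak D=\sum\Delta_z(F)\cdot z$ is a polyhedral divisor on $C$, and $A[C,\mathfrak D]$ is the normalization of $O[F]$.*

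(b) *Every normal noetherian graded subring $A\subseteq K[M]$ with $A_0=O$ and fraction field $K(M)$ equals $A[C,\mathfrak D]$ for a unique $\mathfrak D$.*

(c) *Every $A[C,\mathfrak D]$ is normal and finitely generated over $O$, with fraction field $K(M)$.*

*Proof.* (a) By the Mori–Nagata theorem [Na, (33.10)], the normalization of a noetherian domain is a Krull domain. So the normalization $B$ of $O[F]$ is an intersection of discrete valuation rings. Each of the corresponding valuations restricts on $K$ to $c\operatorname{ord}_z$, with $z\in C$ and $c\ge0$.

If $\Delta_z(F)$ were empty, none of them would restrict to a positive multiple of $\operatorname{ord}_z$. An element of $K$ with a pole at $z$ and nowhere else would then lie in $B$. It would be integral over the degree-zero part $O$, which is absurd. So all $\Delta_z(F)$ are nonempty, and the proof of Lemma 1 applies unchanged.

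(b) A noetherian $M$-graded ring is finitely generated over its degree-zero part [GY, Theorem 1.1], so (a) gives existence. For uniqueness, the weights of $A$ determine $\sigma$, and the component of degree $m$ is a fractional ideal that determines $\lfloor\mathfrak D(m)\rfloor$. Taking multiples of $m$ determines $\mathfrak D(m)$.

(c) Normality follows as in Lemma 1. All components with $m\in\sigma^\vee\cap M$ are nonzero fractional ideals, so the fraction field is $K(M)$. The monoids

$$\Gamma_z=\{(m,a)\in(\sigma^\vee\cap M)\times\mathbb Z:\ a+\mathfrak D(m)_z\ge0\}$$

are finitely generated by Gordan's lemma, and only finitely many are distinct. Let $E$ be the finite set of first coordinates of their generators. Let $A'$ be the finitely generated $O$-subalgebra generated by the components with degrees in $E$.

If $u$ is a uniformizer at $z$, the localizations of $A'$ and $A[C,\mathfrak D]$ at $z$ are both spanned over $O_z$ by the elements $u^a\chi^m$ with $(m,a)\in\Gamma_z$. Hence $A'=A[C,\mathfrak D]$. ∎
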